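\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{corInt}[thmInt]{Corollary}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\vt}{\vartheta}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\GL}{\widetilde{\mathrm{GL}}{}_2^+(\RR)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cone}{cone}

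\begin{document}

\title[Stable ACM bundles on cubic fourfolds]{Stable arithmetically Cohen--Macaulay bundles on cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, on any smooth cubic fourfold, every moduli space of stable ACM bundles of rank at least two is open in a moduli space of Bridgeland stable objects of the Kuznetsov component, and is therefore irreducible. We determine which of these spaces are non-empty when $c_2$ is a multiple of $H^2$. On a non-special cubic fourfold this classifies stable ACM bundles: apart from line bundles, there is exactly one irreducible family for each rank $6,9,12,\dots$ and each first Chern class.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Y\subset\PP^5$ be a smooth cubic fourfold with hyperplane class $H$. A vector bundle $E$ on $Y$ is \emph{arithmetically Cohen--Macaulay} (ACM) if $H^i(E(j))=0$ for $0<i<4$ and all $j$. Lahoz, Macr\`i and Stellari noticed that stable ACM bundles lie, up to twist, in Kuznetsov's K3 category $\T_Y\subset\mathrm{D^b}(Y)$, so that their moduli spaces are symplectic \cite{LMS3,LMS}. When $Y$ contains a plane, they found the associated K3 surface as a component of one such space \cite{LMS}.

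Their example raises two questions. Which symplectic varieties are moduli spaces of stable ACM bundles? For which invariants do such bundles exist? We answer the first question for all $Y$, in the sense that we identify every such moduli space with an open subset of a Bridgeland moduli space. We answer the second for all $Y$ that are non-special, that is, with $H^{2,2}(Y,\QQ)=\QQ H^2$.

\subsection*{The results}
Let $\sigma$ be the stability condition on $\T_Y$ constructed in \cite{BLMS}. For a class $v$, let $M_\tau(v)$ be the moduli space of semistable objects for a $v$-generic stability condition $\tau$ close to $\sigma$.

\begin{thmInt}\label{thm:A}
Let $Y$ be any smooth cubic fourfold. A Gieseker stable ACM bundle on $Y$ of rank at least two and slope in $(-1,0]$ is a $\sigma$-stable object of $\T_Y$.

The moduli space of such bundles with class $v$, if non-empty, is smooth and irreducible of dimension $v^2+2$, and is a dense open subset of $M_\tau(v)$. In particular, if $v$ is primitive, it is open in a projective hyperk\"ahler manifold of $\mathrm{K3}^{[n]}$-type, where $2n=v^2+2$.
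\end{thmInt}

For example, the irreducible component found in \cite{LMS} is the whole moduli space.

\begin{thmInt}\label{thm:B}
Let $Y$ be any smooth cubic fourfold, and let $r\geq2$ and $c$ be integers. There is a Gieseker stable ACM bundle on $Y$ of rank $r$ with $c_1=cH$ and $c_2\in\QQ H^2$ if and only if
\[
3\mid r\qquad\text{and}\qquad r\geq 6 .
\]
In this case these bundles form a single smooth irreducible moduli space, whose general point is slope stable. If we twist so that $-r\leq c\leq 0$, its dimension is $\frac23r^2+2c(c+r)+2$.
\end{thmInt}

On a non-special cubic the condition on $c_2$ is automatic, so Theorem \ref{thm:B} lists all families of stable ACM bundles. On a special cubic we do not decide non-emptiness when $c_2\notin\QQ H^2$.

The classes that exist on every cubic fourfold form a lattice $\Lambda\cong A_2$. Its primitive vectors give the locally complete families of polarized hyperk\"ahler manifolds of \cite{BLMNPS}; those with $v^2=2$ give the Fano variety of lines.

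\begin{corInt}\label{cor:C}
{\rm(i)} For every $v\in\Lambda$ with $v^2>2$, the variety $M_\tau(v)$ is birational to a moduli space of slope stable ACM bundles on $Y$.

{\rm(ii)} If $c=-b$, with $0\leq b\leq r/2$ and $(r,b)\neq(6,3)$, the general bundle $E$ of Theorem \ref{thm:B} has the resolution
\[
0\to\O_{\PP^5}(-3)^{3b}\oplus\O_{\PP^5}(-2)^{3(r-2b)}\to\O_{\PP^5}(-1)^{3(r-b)}\to E\to0 .
\]
\end{corInt}

\subsection*{Related works}
The case $c=0$ is that of Ulrich bundles, twisted by $\O_Y(-1)$. Faenzi and Kim \cite{FK} constructed stable Ulrich bundles of rank $6$ on every smooth cubic fourfold, and of every rank $3k\geq6$ on a general one. They asked whether the moduli spaces are irreducible \cite[Question 1]{FK}; Theorem \ref{thm:A} answers this. For Ulrich bundles on cubic threefolds, existence is in \cite{CH,LMS3}, and Bridgeland stability and irreducibility are in \cite{FP}.

Theorem \ref{thm:A} uses stability conditions of Gepner type. They were conjectured by Toda \cite{Toda} and constructed in the recent preprints \cite{ALT} and \cite{Wu}. The existence part of Theorem \ref{thm:B} does not use Bridgeland stability.

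Our building blocks are the rank three sheaves attached to lines in \cite{KM} and to twisted cubics in \cite{LLMS}. The idea of deforming an extension of two of the latter is due to \cite{FK}. Projections of sheaves supported on a hyperplane section, and induction on pairs of classes of determinant one, are used in \cite{LLPZ} to produce Bridgeland stable objects. We use them to obtain slope stability.

\subsection*{Plan of the paper}
Section \ref{sec:prelim} contains preliminary material. Section \ref{sec:gepner} relates Gepner stability to cohomology and identifies it with $\sigma$. Theorem \ref{thm:A} is proved in Section \ref{sec:A}. In Section \ref{sec:stable} we construct slope stable sheaves in $\T_Y$, and in Section \ref{sec:acm} we deform them to ACM bundles and prove Theorem \ref{thm:B}.

\subsection*{Notation}
We work over $\CC$. We regard $c_1$ as an integer and put $\mu=c_1/\rk$. For sheaves, stable means Gieseker stable and $\mu$-stable means slope stable; see \cite{HL}. The Hilbert polynomial of $E$ is $P(E)$. Two sheaves are \emph{Hom-orthogonal} if there is no non-zero morphism between them in either direction. An \emph{iterated extension} of $A_1,\dots,A_s$ is a sheaf $E$ with a filtration $0=E_0\subset\dots\subset E_s=E$ such that $E_i/E_{i-1}=A_i$.

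\section{Preliminaries}\label{sec:prelim}

\subsection{The Kuznetsov component}
Let $\T=\T_Y=\langle\O_Y,\O_Y(1),\O_Y(2)\rangle^\perp$. Its Serre functor is $[2]$, and
\[
R(E)=\cone\bigl(\RG(E(1))\otimes\O_Y\to E(1)\bigr)
\]
is an autoequivalence with $R^3\cong[2]$ \cite{Kuz}. Put $\rho=R^{-1}[1]$, so that $\rho^2\cong R$ and $\rho^3\cong[1]$. Simple objects of $\T$ with no negative self-extensions have unobstructed deformations \cite[Thm.~1.4]{Perry}.

The Mukai pairing is $(v,w)=-\chi(v,w)$. Over $\QQ$, the numerical Grothendieck group of $\T$ is the orthogonal sum of two pieces \cite{AT}. The first is the lattice $\Lambda\cong A_2$ of classes with $\ch\in\QQ[H]$. The second consists of the primitive Hodge classes in $H^4(Y)$, and is fixed pointwise by $R$. A class $v\in\Lambda$ is determined by $r=\rk v$ and $c=c_1(v)$, and
\begin{equation}\label{eq:square}
v^2=\tfrac23r^2+2c(c+r).
\end{equation}

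Let $K\in\T$ represent the functor $E\mapsto\RG(E(1))$. For $w\in\ZZ$ put
\[
K_w=\rho^wK,\qquad V_w(E)=\Hom(K_w,E),\qquad p_E(t)=\sum_w\dim V_w(E)\,t^w .
\]
With $\Omega=\Omega_{\PP^5}|_Y$, there are natural isomorphisms
\begin{equation}\label{eq:V}
\begin{gathered}
V_{-3i}(E)=H^i(E(1)),\qquad V_{1-3i}(E)=H^i(E\otimes\Omega(2)),\\
V_{-1-3i}(E)=H^{4+i}(E(-3)).
\end{gathered}
\end{equation}
The second follows from the Euler sequence. The third follows from Serre duality and $(\rho E)(1)=\cone(E\to\RHom(E,\O_Y)^\vee\otimes\O_Y)$. These formulas also show that the duality $\DD=\mathrm{R}\mathcal{H}om(-,\O_Y(-1))$, which preserves $\T$, satisfies
\begin{equation}\label{eq:dual}
\DD R\cong R^{-1}\DD,\qquad \DD K_0\cong K_5 .
\end{equation}

For a line $\ell\subset Y$, put $F_\ell=\ker(\O_Y^4\to\I_\ell(1))$. Next, let $S\subset Y$ be a smooth cubic surface and $L$ the line bundle of a twisted cubic on $S$. Then $L$ is Ulrich: it is the cokernel of a $3\times3$ matrix of linear forms on $\PP^3$. So is $L'=L^\vee(2)$. Put $F_L=\ker(\O_Y^3\to L)$.

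We call $F_\ell$ and $F_L$ \emph{elementary sheaves}. They lie in $\T$ and their classes lie in $\Lambda$. Their invariants $(\rk,c_1,c_4)$ are $(3,-1,-2)$ and $(3,0,-3)$, respectively. The sheaf $F_\ell$ is reflexive and $\mu$-stable \cite{KM}, and $F_L$ is stable \cite[Prop.~2.5]{LLMS}.

\subsection{ACM bundles}
Fix a finite linear projection $\pi\colon Y\to\PP^4$. For any $G$ we have $\rk\pi_*G=3\rk G$ and $c_1(\pi_*G(1))=3c_1(G)$. If $E\in\T$, then $\pi_*E\in\langle\O(-2),\O(-1)\rangle$, and there is a triangle
\begin{equation}\label{eq:push}
\RG(E(1))\otimes\O(-1)\to\pi_*E\to\RG(E(-3))[4]\otimes\O(-2).
\end{equation}
Hence $P(E)$ is a linear function of $\rk E$ and $c_1(E)$, and
\begin{equation}\label{eq:chi}
\chi(K_0,E)=3(\rk E+c_1(E)),\qquad\chi(K_{-1},E)=-3c_1(E).
\end{equation}

\begin{lem}\label{lem:acm}
An object $E\in\T$ is an ACM bundle if and only if $H^i(E(1))=0$ and $\Ext^i(E,\O_Y)=0$ for $i\neq0$. In this case $V_w(E)=0$ unless $-2\leq w\leq1$.
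\end{lem}

\begin{proof}
By Horrocks' theorem, $E$ is an ACM bundle if and only if $\pi_*E$ is a sum of line bundles. These can only be $\O(-1)$ and $\O(-2)$. Now use \eqref{eq:push}, \eqref{eq:V} and the Euler sequence.
\end{proof}

The next lemma is a variant of \cite[Lemma 1.6]{LMS3}.

\begin{lem}\label{lem:inT}
A stable ACM bundle $E$ of rank $r\geq2$ with $-1<\mu(E)\leq0$ lies in $\T$.
\end{lem}

\begin{proof}
We have $H^4(E(-2))=\Hom(E,\O_Y(-1))^\vee=0$, so we need only show that $m=h^0(E)$ vanishes. This is clear if $\mu(E)<0$. If $\mu(E)=0$, then $m\leq r$ and $\pi_*E=\O^m\oplus\O(-1)^{3r-2m}\oplus\O(-2)^m$. Thus $P(E)\leq rP(\O_Y)$, and a non-zero section would destabilize $E$.
\end{proof}

\subsection{Matrix factorizations}\label{subsec:mf}
Let $f$ be the equation of $Y$. By Orlov's theorem \cite{Orlov}, the functor $E\mapsto\bigoplus_{j\geq-2}\RG(E(j))$ identifies $\T$ with the graded singularity category of the cone over $Y$, hence with the category of graded matrix factorizations of $f$. The functor $R$ becomes the shift of grading \cite[Thm.~6.13]{BFK}. In particular, a linear form defines a natural transformation $\mathrm{id}\to R$. We use three standard facts (see \cite{BFK,Dyc}).

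\begin{itemize}
\item[(M1)] The $K_w$ are the twists and shifts of the residue field. Represent $E$ by a reduced factorization, with odd endomorphism $Q$, $Q^2=f$. Its fibre at the origin is $\bigoplus_wV_w(E)$, and the linear part $\sum x_i\theta_i$ of $Q$ maps $V_w$ to $V_{w-1}$.
\item[(M2)] Up to twist and shift, $F_\ell$ is the coordinate ring of $\ell$, that is, the Koszul factorization on the four equations of $\ell$. These four linear forms act by zero on $F_\ell$. As $h^0(F_\ell(1))=6$, we have $p_{F_\ell}=t^{-2}(1+t)^4$.
\item[(M3)] Let $i$ be the inclusion of the origin. Then $\widetilde E=i_*i^*E$ is the tensor product of $E$ with the Koszul complex on all the variables. So the cone of $E\to\widetilde E$ is an iterated extension of objects $\rho^jE$ with $1\leq j\leq6$. By adjunction, a non-zero morphism $E\to K_w$ factors through a morphism $\widetilde E\to K_w$, which is split surjective because $i^*E$ is a graded vector space.
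\end{itemize}

\subsection{Stability conditions}
We rely on the following results.
\begin{itemize}
\item[(S1)] The central charge of $\sigma$ is the orthogonal projection to $\Lambda_\RR$, followed by an isomorphism $\Lambda_\RR\cong\CC$ which does not depend on $Y$ \cite{BLMS}. For very general $Y$, all numerical stability conditions on $\T$ lie in one $\GL$-orbit \cite[Cor.~3.9]{FP}.
\item[(S2)] The objects $P_\ell=\rho F_\ell$ are $\sigma$-stable, of the same phase, and pairwise non-isomorphic \cite[Thm.~1.1]{LPZ1}. If $B\in\T$ and $\RHom(B,P_\ell)=0$ for all $\ell$, then $B=0$, because the induced functor to the Fano variety of lines is faithful \cite{Add}.
\item[(S3)] Let $v=mv_0$, with $v_0$ primitive and $v_0^2\geq-2$. If $m=1$, then $M_\tau(v)$ is a projective hyperk\"ahler manifold of $\mathrm{K3}^{[n]}$-type, of dimension $v^2+2$ \cite[Thm.~29.2]{BLMNPS}. If $m>1$ and $v_0^2>0$, it is irreducible \cite{LPZ2,Sac}. If $m>1$ and $v_0^2\leq0$, it has no stable points. (For $v_0^2=0$, such a point would be orthogonal to all points of the K3 surface $M_\tau(v_0)$, which span $\T$.)
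\item[(S4)] There is a numerical stability condition on $\T$ of \emph{Gepner type}: $R$ preserves semistability, raises phases by $2/3$, and multiplies the central charge by $e^{2\pi i/3}$ \cite{ALT}, \cite[Thm.~1.1]{Wu}.
\end{itemize}

\section{The Gepner stability condition}\label{sec:gepner}

Fix any stability condition $\sigma'$ of Gepner type, with central charge $Z$. Since $Z$ kills the classes fixed by $R$, it factors through $\Lambda_\RR$. Since $R$ acts on $\Lambda_\RR$ by an isometry of order three, $Z\colon\Lambda_\RR\to\CC$ is a similarity. The aim of this section is the following comparison, together with the estimates of Lemma \ref{lem:angles}. For the uniqueness of Gepner stability conditions in general, see \cite{ALT}.

\begin{prop}\label{prop:gepner}
The objects $K$ and $F_\ell$ are $\sigma'$-stable, and $\sigma'$ lies in the $\GL$-orbit of $\sigma$.
\end{prop}

By a \emph{top subobject} of $E$ we mean a stable subobject $A$ of the first Harder--Narasimhan factor, together with its morphism $A\to E$. All phases of the cone of this morphism are at most the phase of $A$.

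\subsection*{Step 1: the residue field}
Let $A\to K$ be a top subobject, of phase $\phi$. By (M3), $K$ is a direct summand of $\widetilde A$, whose phases are at least $\phi$. So $K$ is semistable. The composition $\widetilde A\to K\to K/A$ vanishes on $A$. It therefore factors through an object with phases greater than $\phi$, and is zero. As $\widetilde A\to K$ is split surjective, $K/A=0$. Thus $K$ is stable.

\subsection*{Step 2: phases and cohomology}
It is convenient to replace the phase $\phi$ by the \emph{angle} $\vt=3(\phi-\phi(K))$. Then $K_w$ has angle $w$, and $[1]$ adds $3$ to angles. We write $\vt^\pm(E)$ for the extreme Harder--Narasimhan angles. For $E$ semistable of angle $\vt$,
\begin{equation}\label{eq:cos}
\chi(K_w,E)=-\gamma\,|Z(E)|\cos\tfrac\pi3(\vt-w),
\end{equation}
with a constant $\gamma>0$. Comparing with \eqref{eq:chi}, for $\frac32\leq\vt\leq\frac72$ we find
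\begin{equation}\label{eq:slope}
\rk E>0,\qquad\mu(E)=-\tfrac12+\tfrac1{2\sqrt3}\tan\tfrac\pi3\bigl(\vt-\tfrac52\bigr).
\end{equation}
So on this interval the slope increases from $-1$ to $0$.

\begin{lem}\label{lem:angles}
Let $E\in\T$ be non-zero and $m\in\ZZ$.
\begin{itemize}
\item[(i)] $V_w(E)=0$ unless $\vt^-(E)-6\leq w\leq\vt^+(E)$.
\item[(ii)] If $A\to E$ is a top subobject, then $V_w(A)\to V_w(E)$ is injective for $w>\vt^+(E)-3$.
\item[(iii)] If $V_w(E)=0$ for all $w>m$, then $\vt^+(E)\leq m+\frac52$. If $V_w(E)=0$ for all $w<m$, then $\vt^-(E)\geq m+\frac72$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from $V_w(E)=\Hom(K_w,E)=\Hom(E,K_{w+6})^\vee$. Part (ii) follows by applying (i) to the cone.

For (iii), let $A$ be a top subobject, of angle $\vt$. Let $w$ be the largest integer smaller than $\vt-\frac32$. By (i) and \eqref{eq:cos},
\[
\dim V_w(A)-\dim V_{w-3}(A)=\chi(K_w,A)>0 .
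\]
Hence $V_w(E)\neq0$ by (ii), and $m\geq w\geq\vt-\frac52$.

Dually, let $B$ be the last Harder--Narasimhan factor, of angle $\vt$. Let $w$ be the smallest integer greater than $\vt-\frac92$. Then $\dim V_w(B)-\dim V_{w+3}(B)=\chi(K_w,B)>0$, and $V_w(E)\to V_w(B)$ is surjective by (i). So $m\leq w\leq\vt-\frac72$.
\end{proof}

\subsection*{Step 3: lines}
By (M2) and Lemma \ref{lem:angles}, the angles of $F=F_\ell$ lie in $[\frac32,\frac92]$. By \eqref{eq:cos}, $Z(F)$ points in the direction of angle $3$. Let $A\to F$ be a top subobject, with angle $\vt$ and cone $C$. The angles of $RC[-1]$ are at most $\vt-1$, so $\Hom(A,RA)\to\Hom(A,RF)$ is injective. Thus the equations $x_1,\dots,x_4$ of $\ell$ act by zero on $A$.

On a reduced factorization of $A$, write $x_i=Q\lambda_i+\lambda_iQ$. Taking the terms of lowest degree here and in $Q^2=f$ gives
\[
\theta_j\lambda_i(0)+\lambda_i(0)\theta_j=\delta_{ij},\qquad\theta_i\theta_j+\theta_j\theta_i=0 .
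\]
So $\ker\theta_1=\operatorname{im}\theta_1$, and this space is preserved by $\theta_j$ and $\lambda_j(0)$ for $j=2,3,4$. By induction $p_A=q\,p_F$, where $q\neq0$ is a Laurent polynomial with non-negative integer coefficients. Since $Z(A)$ is a linear function of the numbers $\chi(K_w,A)$, we get
\[
Z(A)=q(e^{\pi i/3})\,Z(F).
\]

Suppose $\vt>3$. By Lemma \ref{lem:angles}(i) and (ii), $V_w(A)=0$ unless $-2\leq w\leq2$. Then $q$ is constant, so $\vt\equiv3\pmod 6$, which is absurd. Hence the angles of $F$ lie in $[\frac32,3]$, and the direction of $Z(F)$ forces $F$ to be semistable. Finally, a non-zero Eisenstein integer has modulus at least one. So $|Z(A)|\geq|Z(F)|$, and $A=F$.

\subsection*{Step 4: comparison with $\sigma$}
By (S1), the central charges of $\sigma$ and $\sigma'$ differ by an element of $\mathrm{GL}_2(\RR)$. Its determinant is positive: the sign does not depend on $Y$, and it is positive for very general $Y$. Acting by $\GL$, we may assume that the central charges agree and that all the $P_\ell$ have phase $0$ for both stability conditions. Let $\cP$ and $\cP'$ be the two slicings, in either order.

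We claim that $\cP(>0)\subset\cP'(>-1)$. Let $0\neq E\in\cP(>0)$. Choose an integer $n$ and a triangle $E'\to E\to B$ with $E'\in\cP'(>n)$ and $0\neq B\in\cP'(n-1,n]$. The group $\Hom(B,P_\ell[j])$ vanishes unless $n\leq j\leq n+2$. For $j=n+2$ it is dual to $\Hom(P_\ell[n],B)$, so it vanishes for all but finitely many $\ell$. If it vanished for $j=n,n+1$ and all $\ell$, then the constancy of $\chi(B,P_\ell)$ and (S2) would give $B=0$. So $\Hom(B,P_\ell[j])\neq0$ for some $\ell$ and some $j\leq n+1$. This group injects into $\Hom(E,P_\ell[j])$. Hence $j\geq1$ and $n\geq0$, as claimed.

By symmetry, $\cP'(>1)\subset\cP(>0)$. Taking orthogonals in the claim gives $\cP'(\leq0)\subset\cP(\leq1)$. Now let $E\in\cP(>0)$, and take a triangle $E'\to E\to B$ with $E'\in\cP'(>0)$ and $B\in\cP'(-1,0]$. The two inclusions give $B\in\cP(0,1]$. As the central charges agree, $B=0$. So the two $t$-structures coincide, and Proposition \ref{prop:gepner} is proved.

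\section{Stable ACM bundles are Bridgeland stable}\label{sec:A}

We keep an arbitrary $\sigma'$ of Gepner type. By Lemmas \ref{lem:acm} and \ref{lem:angles}, the angles of an ACM bundle in $\T$ lie in $[\frac32,\frac72]$. Theorem \ref{thm:A} rests on the following description of its top subobjects.

\begin{prop}\label{prop:top}
Let $E\in\T$ be a $\mu$-semistable ACM bundle, and let $A\to E$ be a top subobject of angle $\vt\geq\frac52$. Then $E$ is $\sigma'$-semistable. Moreover:
\begin{itemize}
\item[(i)] $\pi_*A$ has Tor-amplitude in $[0,1]$, and the sheaf $A^1=\mathcal H^1(A)$ is supported in codimension at least two;
\item[(ii)] the morphism from $A^0=\mathcal H^0(A)$ to $E$ is non-zero;
\item[(iii)] if its kernel $N$ is non-zero, then $N\in\T$ and $\mu(N)=\mu(E)=-\frac12$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{lem:angles}, $V_w(A)=0$ unless $-3\leq w\leq1$, and $V_1(A)$ injects into $V_1(E)$. So \eqref{eq:push} gives the Tor-amplitude and an exact sequence
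\begin{multline*}
0\to V_0(A)\otimes\O(-1)\to\pi_*A^0\to V_{-1}(A)\otimes\O(-2)\\
\to V_{-3}(A)\otimes\O(-1)\to\pi_*A^1\to0 .
\end{multline*}
In particular $c_1(A^1)\geq0$.

We first bound the slope of $N$. Put $m=h^0(N(1))$. There is an exact sequence
\[
0\to\O(-1)^m\to\pi_*N\to N'\to0,\qquad N'\subset V_{-1}(A)\otimes\O(-2).
\]
Let $n=\rk N'$. By \eqref{eq:V}, the group $H^0(N\otimes\Omega(2))$ is the kernel of $V_1(A)\to V_1(E)$, so it vanishes. In other words, $H^0(N(1))\otimes H^0(\O_Y(1))\to H^0(N(2))$ is injective. Therefore
\[
6m\leq h^0(N(2))\leq5m+h^0(N'(2))\leq5m+n .
\]
Since $3\rk N=m+n$ and $3c_1(N)\leq-n$, we obtain
\begin{equation}\label{eq:N}
c_1(N)\leq-\tfrac12\rk N .
\end{equation}
If equality holds, then $n=m=h^0(N'(2))$. In that case $N'=\O(-2)^m$ and $N\in\T$.

By \eqref{eq:slope}, we have $-\frac12\leq\mu(A)\leq0$ and $\mu(A)\geq\mu(E)$. Consider the additive function $d(G)=c_1(G)-\mu(A)\rk G$. Then $d(A)=0$, $d(A^1)\geq0$ and $d(N)\leq0$. The subsheaf $E'=A^0/N$ of $E$ satisfies $d(E')\leq0$, by $\mu$-semistability. On the other hand, $d(E')=d(A^1)-d(N)$. Hence
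\[
d(E')=d(A^1)=d(N)=0 .
\]
If $\mu(A)<0$, it follows that $A^1$ has rank zero and $c_1(A^1)=0$. If $\mu(A)=0$, then $\vt=\frac72$, so $V_{-3}(A)=0$ and $A^1=0$. This proves (i).

As $E$ is locally free, $\Ext^1(A^1,E)=0$, and (ii) follows. So $E'\neq0$, and $\mu(A)=\mu(E')\leq\mu(E)$. Thus $\mu(A)=\mu(E)$, and $E$ is $\sigma'$-semistable. Part (iii) is the equality case of \eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $E$ be as in the theorem. It lies in $\T$ by Lemma \ref{lem:inT}. By Proposition \ref{prop:gepner}, it is enough to show that it is $\sigma'$-stable. Put $p=P(E)/\rk E$. Every $G\in\T$ with the same slope as $E$ has $P(G)=p\rk G$.

\smallskip\noindent\emph{Case A: $\vt^+(E)\geq\frac52$.}
In the notation of Proposition \ref{prop:top}, the non-zero subsheaf $E'=A^0/N$ of $E$ satisfies
\[
P(E')=P(A)-P(N)+P(A^1)\geq p\rk E' .
\]
So $E'=E$, and $\rk A\geq\rk E$. By \eqref{eq:slope}, the semistable object $E/A$ is zero.

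\smallskip\noindent\emph{Case B: $\vt^+(E)<\frac52$.}
By \eqref{eq:dual}, the duality $\DD$ carries $\sigma'$ to a stability condition of Gepner type, and replaces each angle $\vt$ by $5-\vt$. Apply Proposition \ref{prop:top} to this stability condition and to a top subobject $A\to\DD E$. Here $N=0$, so the cone $B$ is a sheaf, sitting in an exact sequence
\[
0\to A^0\to\DD E\to B\to A^1\to0 .
\]
Suppose $B\neq0$. Then $0<\rk B<\rk E$ and $\mu(\DD B)=\mu(E)$. Since $A^1$ is torsion, $B^\vee(-1)$ is a subsheaf of $E$. The Tor-amplitude of $\pi_*B$ is contained in $[-1,1]$, so $\mathcal{E}xt^i(B,\O_Y)=0$ for $i\geq2$. Hence
\[
P(B^\vee(-1))=P(\DD B)+P\bigl(\mathcal{E}xt^1(B,\O_Y(-1))\bigr)\geq p\rk B,
\]
which contradicts the stability of $E$. So $B=0$, and $E$ is $\sigma'$-stable.

\smallskip
The $\sigma$-stable objects of class $v$ remain $\tau$-stable. Being a stable ACM bundle is an open condition on objects of $\T$, by Lemma \ref{lem:acm}. So the moduli space is open in the stable locus of $M_\tau(v)$, which is smooth of dimension $v^2+2$. We conclude by (S3).
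\end{proof}

\section{Stable sheaves from a hyperplane section}\label{sec:stable}

We now turn to existence. The first task is to find one $\mu$-stable sheaf of each primitive class.

\begin{prop}\label{prop:stable}
Let $k$ and $b$ be coprime, with $0<b\leq\frac32k$. There is a $\mu$-stable sheaf $E\in\T$ with class in $\Lambda$, rank $3k$ and $c_1=-b$, such that:
\begin{itemize}
\item[(i)] if $b>k$, then $E$ is an ACM bundle;
\item[(ii)] if $b\leq k$, then $E$ is an iterated extension of $k$ pairwise Hom-orthogonal elementary sheaves.
\end{itemize}
\end{prop}

Fix a smooth hyperplane section $X\subset Y$. On $X$ we use three kinds of sheaves: $L(-1)$, for a smooth hyperplane section $S\subset X$; the ideal sheaf $\I_\ell$ of a line in $X$; and the vector bundle $U=\ker(\O_X^3\to L)$. They lie in $\T_X=\langle\O_X,\O_X(1)\rangle^\perp$. The \emph{type} of a sheaf $G$ on $X$ is $(k,b)=(c_1(G(1)),\rk G)$. Our three sheaves have types
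\[
(1,0),\qquad(1,1),\qquad(2,3).
\]

Let $G$ be an iterated extension of such sheaves, of type $(k,b)$. Then $h^0(G(1))=3k$, the module $\bigoplus_{j\geq1}H^0(G(j))$ is generated in degree one, and $H^{>0}(G(j))=0$ for $j\geq1$. Indeed, these properties hold for the three sheaves and pass to extensions. Define
\[
M_G=\ker(\O_X^{3k}\to G(1)),\qquad E_G=\ker(\O_Y^{3k}\to G(1)).
\]
Both constructions are exact in $G$. The sheaf $E_G$ lies in $\T$, has rank $3k$ and $c_1=-b$, and satisfies $H^{>0}(E_G(1))=0$. Its class is in $\Lambda$. Moreover, $E_{L(-1)}=F_L$ and $E_{\I_\ell}=F_\ell$.

The sheaf $M_G$ is locally free, of rank $3k-b$ and with $c_1=-k$. The functor $G\mapsto M_G[1]$ is the restriction of an autoequivalence of $\T_X$ \cite{Kuz}, so it takes non-split extensions to non-split extensions.

For our three sheaves, $M_G$ has rank at most three and slope in $(-1,0)$. Since it lies in $\T_X$, it has no sections and no non-zero morphism to $\O_X(-1)$. So it is $\mu$-stable. This applies in particular to $U=M_{L(-1)}$.

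\subsection*{Step 1: from the threefold to the fourfold}

\begin{lem}\label{lem:lift}
If $b>0$ and both $G$ and $M_G$ are $\mu$-stable, then $E_G$ is $\mu$-stable.
\end{lem}

\begin{proof}
Put $r=3k$ and $a=r-b$. Let $F\subset E_G$ be saturated of rank $w$, with $0<w<r$, and let $W$ be its saturation in $\O_Y^r$. Let $u$ be the rank on $X$ of the image of $W\to G(1)$, and put $\epsilon=u-wb/r$. Since $F$ is the kernel of this map, $c_1(F)=c_1(W)-u$. We have to show that
\[
c_1(F)-w\mu(E_G)=c_1(W)-\epsilon
\]
is negative. As $c_1(W)\leq0$, this holds if $\epsilon>0$.

Since $W$ is reflexive and saturated, $W|_X\to\O_X^r$ is injective in codimension one. Its image is an extension of a subsheaf of $G(1)$ of rank $u$ by a subsheaf of $M_G$ of rank $w-u$. Hence
\[
c_1(W)\leq\frac kb\,u-\frac ka\,(w-u)=\frac{r^2}{3ab}\,\epsilon .
\]
As $r^2\geq4ab$, this settles the case $\epsilon<0$. If $\epsilon=0$, then $0<u<b$, and the inequality is strict because $G$ is $\mu$-stable.
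\end{proof}

\subsection*{Step 2: extensions of determinant one}
The following criterion is well known.

\begin{lem}\label{lem:farey}
Let $0\to G_1\to G\to G_2\to0$ be exact on $X$, with $G_1$ torsion free and $\mu$-stable. Suppose that $G_2$ is either torsion free and $\mu$-stable, or equal to $L(-1)$. Suppose also that
\[
\rk(G_1)c_1(G_2)-\rk(G_2)c_1(G_1)=1,
\]
and that the sequence does not split on the complement of any closed subset of codimension at least two. Then $G$ is torsion free and $\mu$-stable.
\end{lem}

\begin{proof}
Put $\delta(F)=\rk(G)c_1(F)-\rk(F)c_1(G)$. Non-zero subsheaves of $G_1$ have $\delta\leq-1$. Subsheaves of $G_2$ have $\delta\leq1$, with equality only if they agree with $G_2$ in codimension one. So a subsheaf $F\subset G$ with $\delta(F)>0$ meets $G_1$ trivially and splits the sequence in codimension one. This is excluded. Non-zero torsion in $G$ would have $\delta>0$. Hence $G$ is torsion free and $\mu$-semistable. Its rank and degree are coprime, so it is $\mu$-stable.
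\end{proof}

Let $(k,b)$ be a primitive vector inside the cone spanned by $(1,1)$ and $(2,3)$, or inside the cone spanned by $(1,0)$ and $(1,1)$. By the Euclidean algorithm, it is a sum $(k_1,b_1)+(k_2,b_2)$ of primitive vectors of the same closed cone, with $b_1k_2-b_2k_1=1$. We will construct $G$ inductively as a non-split extension
\begin{equation}\label{eq:ext}
0\to G_1\to G\to G_2\to0
\end{equation}
of sheaves of these types. The determinant condition of Lemma \ref{lem:farey} holds for $G_1,G_2$ and also for $M_{G_1},M_{G_2}$. A splitting of a sequence of vector bundles extends across codimension two. So $M_G$ is automatically $\mu$-stable, and it remains to ensure that $G$ is.

\subsection*{Step 3: the case $b>k$}
We construct $\mu$-stable vector bundles $G$ with $\Ext^{>0}(G,\O_X)=0$. This proves (i), by Lemmas \ref{lem:acm} and \ref{lem:lift}, because $\Ext^i_Y(E_G,\O_Y)=\Ext^i_X(G,\O_X)$ for $i>0$.

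Start with $U_0=U$, for which $\Ext^i(U,\O_X)=H^i(L'(-1))=0$ when $i>0$. The types with $(k_2,b_2)=(1,1)$ are the $(2+j,3+j)$. For these we construct extensions
\[
0\to U_j\to U_{j+1}\to\I_\ell\to0,
\]
with a new general line $\ell$ each time. We have $\Ext^1(\I_\ell,U_j)=H^0(U_j|_\ell)$, and the only non-zero higher $\Ext$ group from $\I_\ell$ to $\O_X$ is $\Ext^1(\I_\ell,\O_X)=H^0(\O_\ell)$.

There are $\xi\in H^0(U_j|_\ell)$ and $\varphi\colon U_j\to\O_X$ with $\varphi(\xi)\neq0$. For $j=0$, this holds because $\chi(U|_\ell)=2$ and $U|_\ell\subset\O_\ell^3$. For $j>0$, take for $\varphi$ the projection to the previous ideal sheaf. The map $H^0(U_j|_\ell)\to H^0(\O_\ell)$ is onto, since $U_{j-1}(1)$ is globally generated and hence $H^1(U_{j-1}|_\ell)=0$.

Let $U_{j+1}$ be the extension defined by $\xi$. It is locally free, because $\xi$ vanishes nowhere, and $\mu$-stable by Lemma \ref{lem:farey}. Since $\varphi(\xi)\neq0$, it satisfies $\Ext^{>0}(U_{j+1},\O_X)=0$.

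For the remaining types, $G_1$ and $G_2$ are vector bundles, and any non-split extension \eqref{eq:ext} will do. Such an extension exists. Indeed, $\Ext^3(G_2,G_1)=\Hom(G_1,G_2(-2))^\vee=0$ by stability, while $\chi(G_2,G_1)<0$ because
\[
\chi(\I_\ell,\I_\ell)=\chi(U,\I_\ell)=-1,\qquad\chi(\I_\ell,U)=-2,\qquad\chi(U,U)=-3 .
\]

\subsection*{Step 4: the case $b\leq k$}
Now we use only $\I_\ell$ and $L(-1)$. Let $A$ be one of these sheaves, and put $(Z,N)=(\ell,\O_\ell)$ or $(S,L')$ accordingly. For $B\in\T_X$, duality gives
\[
\RHom(A,B)=\RG(Z,B|_Z\otimes N)[-1].
\]
Suppose that $B$ is also one of these sheaves, in general position with respect to $A$. Then $B|_Z\otimes N$ is one of the following: $\O_\ell$; the structure sheaf of a point; $L'\otimes\I_x$ for a point $x\in S$; a line bundle of degree three on a smooth plane cubic. In each case $\RHom(A,B)$ is non-zero and concentrated in degree one. So, once the order of the types is fixed, the iterated extensions of such sheaves in general position are parametrized by a tower of vector bundles. We take the base to be irreducible, so that we may speak of a general iterated extension.

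We show by induction that, for a suitable order, the general iterated extension $G$ of type $(k,b)$ has $G$ and $M_G$ $\mu$-stable. By openness, one example suffices. Take $G_1$ and $G_2$ general, and let $A\subset G_2$ be the first term of the filtration. The restriction
\[
\Ext^1(G_2,G_1)\to\Ext^1(A,G_1)=H^0(G_1|_Z\otimes N)\neq0
\]
is surjective. Choose \eqref{eq:ext} with non-zero image.

As $Z$ is general, $G_1|_Z$ is torsion free on $Z$, and $G_1$ is locally free at the generic point of $Z$. So \eqref{eq:ext} does not split at that point. A retraction $G\to G_1$ defined outside codimension two would extend to that point, so no such retraction exists. Hence Lemma \ref{lem:farey} applies.

By Lemma \ref{lem:lift}, $E_G$ is $\mu$-stable. It is an iterated extension of $k$ sheaves $F_\ell$ and $F_L$. The lines are distinct, the surfaces are distinct, and no line lies on one of the surfaces. Stability kills all morphisms between different factors, except possibly those from $F_\ell$ to $F_L$. By \eqref{eq:restrict} below, these are the sections of $\mathcal{T}or_1(F_L,\O_\ell)$. This sheaf is torsion free on $\ell$, since $F_L$ has homological dimension one, and it is generically zero. So it vanishes. This completes the proof of Proposition \ref{prop:stable}.

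\section{Deformation to ACM bundles}\label{sec:acm}

Let $A$ be an elementary sheaf, and again put $(Z,N)=(\ell,\O_\ell)$ or $(S,L')$. The morphisms $\O_\ell(1)[-2]\to F_\ell$ and $L[-1]\to F_L$ induce maps
\begin{equation}\label{eq:restrict}
\Ext^i(A,B)\to H^{i-1}(Z,B\otimes^{\mathrm L}N),
\end{equation}
natural in $B$. They are isomorphisms for $B\in\T$, and also for $B=\O_Y$ when $i>0$. So $\Ext^1(A,\O_Y)=H^0(N)$ is the only group in Lemma \ref{lem:acm} that fails to vanish. We show that this obstruction disappears as soon as there are two factors.

\begin{prop}\label{prop:deform}
Let $E$ be a general iterated extension of $s\geq2$ general elementary sheaves, with the two kinds in any prescribed order. Then $E$ is simple and deforms to an ACM bundle.
\end{prop}

\subsection*{Step 1: deformations of iterated extensions}
Let $A_1,\dots,A_s\in\T$, with $s\geq2$, be pairwise Hom-orthogonal simple sheaves. Then $\Ext^2(A_i,A_j)=0$ for $i\neq j$. So, as the $A_i$ vary in irreducible families, their iterated extensions $E$ are parametrized by an irreducible tower of vector bundles. For the same reason, the classes $\xi_i\in\Ext^1(A_i,A_{i-1})$ of the extensions $E_i/E_{i-2}$ can be prescribed freely. For $\eta\in\Ext^1(E,E)$, let $\bar\eta\in\Ext^1(A_1,A_s)$ be the induced class.

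\begin{lem}\label{lem:corner}
If all the $\xi_i$ are non-zero, then $E$ is simple. The map $\eta\mapsto\bar\eta$ is surjective if $s\geq3$. If $s=2$, its image is the hyperplane $\xi_2^\perp$ for the Serre pairing.
\end{lem}

\begin{proof}
An endomorphism of $E_j$ preserves the filtration and is determined by the scalars it induces on the factors. These are equal because $\xi_i\neq0$. So every $E_j$ is simple.

The Serre dual of $\eta\mapsto\bar\eta$ is the composition
\[
\Ext^1(A_s,A_1)\to\Ext^1(A_s,E)\to\Ext^1(E,E).
\]
The second map is injective, since $\Hom(E_{s-1},E)=\CC$. The kernel of the first is the image of $\Hom(A_s,E/A_1)$. This is $\CC\xi_2$ if $s=2$. It is zero if $s\geq3$, since $\xi_s\neq0$.
\end{proof}

As $E$ is unobstructed, each $\eta$ is the Kodaira--Spencer class of a family $E(t)$ over a smooth pointed curve. From now on $E^t$ denotes a general member of this family.

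\begin{lem}\label{lem:stabilize}
Suppose that all the $\xi_i$ and $\bar\eta$ are non-zero.
\begin{itemize}
\item[(i)] If the $A_i$ are stable with the same reduced Hilbert polynomial, then $E^t$ is stable.
\item[(ii)] If the $A_i$ are reflexive and $\mu$-stable with the same slope, then $E^t$ is $\mu$-stable.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $\xi_i\neq0$, the only subsheaves of $E$ with the same reduced Hilbert polynomial are the $E_j$. Suppose that $E^t$ is strictly semistable. Then some quotient $E\to E/E_j$, with $0<j<s$, lies on a component of the relative Quot scheme dominating the curve. As $\Hom(E_j,E/E_j)=0$, this component is unramified over the curve at that point, and hence \'etale. So $\eta$ maps to zero in $\Ext^1(E_j,E/E_j)$. This forces $\bar\eta=0$, a contradiction.

(ii) Restrict to a general complete intersection curve of large degree. The $A_i$ remain stable, by the Mehta--Ramanathan theorem. They remain pairwise non-isomorphic, and the classes $\xi_i$ and $\bar\eta$ remain non-zero. Indeed, on a smooth projective variety of dimension at least two, $\Ext^1(A,B(-n))=0$ for $B$ reflexive and $n\gg0$. The argument of (i) now shows that the restriction of $E^t$ is stable.
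\end{proof}

\subsection*{Step 2: pairs of elementary sheaves}
Call $\xi\in\Ext^1(A,B)$ \emph{good} if composition with $\xi$ is a surjection $\Hom(B,\O_Y)\to\Ext^1(A,\O_Y)$. This is an open condition.

\begin{lem}\label{lem:good}
If $A$ and $B$ are general elementary sheaves, then $\Ext^1(A,B)$ has dimension at least two and contains a good class.
\end{lem}

\begin{proof}
By \eqref{eq:square}, the dimension is $2$, $3$ or $6$. Write $B=\ker(H^0(C)\otimes\O_Y\to C)$, where $C$ is $\I_{\ell_1}(1)$ or a line bundle $L_1$ on a cubic surface $S_1$. By \eqref{eq:restrict}, it is enough to find a tensor of rank $h^0(N)$ in the kernel of
\[
H^0(C)\otimes H^0(N)\to H^0(C\otimes N).
\]

\emph{Case $A=F_\ell$.} Here $h^0(N)=1$, and the map is $\CC^4\to\CC^2$ or $\CC^3\to0$. Any non-zero element of the kernel works.

\emph{Case $A=F_L$, $B=F_{L_1}$.} The two surfaces meet transversally in three points, which form a linear section of each. Since $L_1$ and $L'$ are Ulrich, evaluation at these points identifies both spaces of sections with $\CC^3$. The kernel then consists of the $3\times3$ matrices with zero diagonal, and some of these are invertible.

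\emph{Case $A=F_L$, $B=F_{\ell_1}$.} The line $\ell_1$ misses the span $\PP^3$ of $S$, so $H^0(C)=H^0(\O_{\PP^3}(1))$. The kernel is spanned by the columns of the linear matrix presenting $L'$. A combination of columns of tensor rank at most two vanishes along a line, which lies on $S$. Non-proportional combinations give disjoint lines, because the matrix has corank one on $S$. Since $S$ has finitely many lines, the general combination has rank three.
\end{proof}

\subsection*{Step 3: proof of Proposition \ref{prop:deform}}
By Lemma \ref{lem:good}, all the $\xi_i$ are good. So each connecting map $\Hom(E_{i-1},\O_Y)\to\Ext^1(A_i,\O_Y)$ is surjective. It follows that the restriction
\[
\Ext^1(E,\O_Y)\to\Ext^1(A_1,\O_Y)
\]
is injective.

By Lemma \ref{lem:corner}, we can choose $\eta$ with $\bar\eta$ good. For $s=2$ this uses that the quadric $\{\langle\xi_2,\bar\eta\rangle=0\}$ is irreducible and dominates both factors. Composition with $\eta$,
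\begin{equation}\label{eq:petri}
\Hom(E,\O_Y)\to\Ext^1(E,\O_Y),
\end{equation}
is then surjective, already on the subspace $\Hom(A_s,\O_Y)$.

Along the family, $\RHom(-,\O_Y)$ is computed locally by a two-term complex of free modules. Its differential vanishes at the marked point, and its derivative there is \eqref{eq:petri}, up to sign. Hence $\Ext^{>0}(E^t,\O_Y)=0$. By semicontinuity, $E^t\in\T$ and $H^{>0}(E^t(1))=0$. So $E^t$ is an ACM bundle, by Lemma \ref{lem:acm}. \qed

\begin{proof}[Proof of Theorem \ref{thm:B}]
Twist so that $-r<c\leq0$. By Lemma \ref{lem:inT}, a bundle as in the theorem lies in $\T$. Its class lies in $\Lambda$, so it is determined by $(r,c)$. As \eqref{eq:square} is an integer, $r=3k$. If $k=1$, then the bundle or its image under $\DD$ has the class of an elementary sheaf. This is impossible, since a vector bundle of rank three has $c_4=0$.

Conversely, let $k\geq2$ and $b=-c$. We construct a $\mu$-stable ACM bundle. The duality $\DD$ preserves such bundles and replaces $b$ by $3k-b$, so we may assume that $0\leq b\leq\frac32k$.

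\smallskip\noindent\emph{Case A: $k$ and $b$ are coprime.}
If $b>k$, use Proposition \ref{prop:stable}(i). If $b<k$, the sheaf of Proposition \ref{prop:stable}(ii) belongs to one of the irreducible families of Step 1. The general member of this family is therefore $\mu$-stable. By Proposition \ref{prop:deform} it deforms to an ACM bundle, which is again $\mu$-stable by openness.

\smallskip\noindent\emph{Case B: $b=0$ or $b=k$.}
Apply Step 3 to $k$ sheaves $F_L$ or to $k$ sheaves $F_\ell$, respectively. Good classes are non-zero, so Lemma \ref{lem:stabilize} applies to the ACM bundle $E^t$. If $b=k$, it is $\mu$-stable. If $b=0$, then $E^t(1)$ is a stable Ulrich bundle, by \eqref{eq:push} and \eqref{eq:chi}. Stable Ulrich bundles are $\mu$-stable \cite[Thm.~2.9]{CH}.

\smallskip\noindent\emph{Case C: $(k,b)=s(k_0,b_0)$, with $s\geq2$, $k_0\geq2$ and $k_0,b_0$ coprime.}
Case A gives a positive-dimensional family of $\mu$-stable ACM bundles of the primitive class $v_0$. Take $s$ distinct members. They are Hom-orthogonal, and the $\Ext^1$ groups between them have dimension $v_0^2\geq2$. By Lemmas \ref{lem:corner} and \ref{lem:stabilize}, their general iterated extension deforms to a $\mu$-stable sheaf. This is an ACM bundle by openness.

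\smallskip
The assertions on the moduli space follow from Theorem \ref{thm:A} and \eqref{eq:square}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
By Proposition \ref{prop:gepner}, $\rho$ identifies the moduli spaces of $\sigma$-stable objects of classes $v$ and $\rho v$.

(i) Applying a power of $\rho$, we may assume that $v$ has angle in $[2,3]$, and so slope in $[-\frac23,-\frac13]$. By \eqref{eq:square}, its rank is three only if $v^2=2$. Now apply Theorems \ref{thm:A} and \ref{thm:B}.

(ii) Here $v$ has angle in $[\frac52,\frac72]$, and $v^2>6$. So $\rho^{-1}v$ has slope in $[-1,-\frac12]$ and rank at least six. For general $E$, the object $\rho^{-1}E$ is therefore an ACM bundle. (For slope $-1$, use the duality $\DD$.) It follows that
\[
H^1(E\otimes\Omega(2))=V_{-2}(E)=V_{-3}(\rho^{-1}E)=0 .
\]
Together with \eqref{eq:push}, this shows that $\bigoplus_jH^0(E(j))$ is generated in degree one. This module has projective dimension one over the polynomial ring, so its Hilbert series determines the resolution.
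\end{proof}

\end{document}
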